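\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Kirchhoff equations without the 4-superlinear condition]{Positive solutions to Kirchhoff type equations without the 4-superlinear condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Kirchhoff type equation
\[
-\Big(a+b\int|\nabla u|^2\dd x\Big)\Delta u+V(x)u=f(u),
\]
where $f(t)/t^{\theta-1}$ is nondecreasing for some $\theta>2$ and $f$ has subcritical or critical growth. When $N=2,3$, we find a positive solution in $\R^N$ for all $a,b>0$ and for every bounded measurable potential with positive infimum which is periodic or lies below its limit at infinity. This covers $f(u)=|u|^{p-2}u$ in $\R^3$ in the whole range $2<p<6$, with no assumption on $\nabla V$. When $N=4$, we solve the Brezis--Nirenberg problem with a superlinear perturbation on every bounded domain for all $b<1/S^2$, which answers a question of Naimen.
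\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Background}
In Kirchhoff's model of a vibrating string \cite{K} the tension depends on the total elongation. A stationary version of this model in several variables is
\begin{equation}\label{eq}
-\Big(a+b\int_\Omega|\nabla u|^2\dd x\Big)\Delta u+V(x)u=f(u),\qquad u\in H^1_0(\Omega),
\end{equation}
where $a,b>0$ and $\Omega\subset\R^N$. Put $M(t)=a+bt$, $\Mh(t)=at+\frac b2t^2$ and $F(t)=\int_0^tf(s)\dd s$. The solutions of \eqref{eq} are the critical points of
\[
I(u)=\frac12\Mh(\|\nabla u\|_2^2)+\frac12\int_\Omega Vu^2\dd x-\int_\Omega F(u)\dd x .
\]
We call a solution of mountain pass type if its energy is
\[
\gamma:=\inf_{h\in\Gamma}\max_{t\in[0,1]}I(h(t)),\qquad
\Gamma:=\{h\in C([0,1],H^1_0(\Omega)):h(0)=0,\ I(h(1))<0\}.
\]

Let $\Omega=\R^3$, $f(u)=|u|^{p-2}u$, and let $V$ be bounded with positive infimum. If $b=0$, a positive solution exists for every $p\in(2,6)$ when $V$ is periodic or lies below its limit at infinity, see \cite{L,Ra}. No derivative of $V$ is involved. If $b>0$, then $I$ contains a term of degree four, and the classical proofs extend when $f$ is $4$-superlinear, as in He and Zou \cite{HZ}. For $2<p<4$ they break down at two points. The usual bound on Palais--Smale sequences is lost. Moreover, the weak limit $u$ of a bounded one solves the equation with the coefficient $\lim M(\|\nabla u_n\|_2^2)$, which may exceed $M(\|\nabla u\|_2^2)$.

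For constant $V$, a dilation reduces \eqref{eq} to a local equation \cite{A}. For variable $V$, Li and Ye overcame both obstacles by means of the Pohozaev identity.

\begin{known}[\cite{LY}]
Let $3<p<6$. Let $V\in C(\R^3)$ satisfy $0<V\le\lim_{|x|\to\infty}V(x)<\infty$. Suppose that $V$ is weakly differentiable, $x\cdot\nabla V\in L^\infty\cup L^{3/2}$ and $x\cdot\nabla V\le V$. Then \eqref{eq} with $f(u)=|u|^{p-2}u$ has a positive ground state in $\R^3$.
\end{known}

Guo \cite{G} and Tang and Chen \cite{TC} reached all $p>2$, and more general $f$, under other restrictions on $x\cdot\nabla V$. Such restrictions exclude periodic potentials, since a periodic $C^1$ function with $x\cdot\nabla V$ bounded above is constant. Truncation of $M$ avoids the Pohozaev identity, but it needs $b$ to be small or the nonlinearity to be large \cite{AF,LLS,ZD}. For planar problems with exponential growth we refer to \cite{CRTW,FS}. As far as we know, the following question has remained open.

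\smallskip
\noindent\emph{For $2<p<4$ and arbitrary $a,b>0$, is \eqref{eq} solvable under the assumptions on $V$ which suffice for $b=0$?}
\smallskip

Our splitting of the level resembles the scheme by which Zhang, Zhang and Zhong \cite{ZZZ} found solutions of prescribed mass for autonomous Kirchhoff equations with critical growth. They freeze the coefficient at $E=\lim M(\|\nabla u_n\|_2^2)$ and divide the level between the weak limit and the remainder. The share of the weak limit is nonnegative, so the share of the remainder is at most the mountain pass value. In the plane, a direct computation on dilated Moser functions puts this value below $\frac12\Mh(4\pi/\alpha_0)$, and the condition $F(t)=o(f(t)t)$ then gives compactness. We adapt these last two steps in the planar critical case.

In \cite{ZZZ} the sign of the first share comes from the Pohozaev identity and an Ambrosetti--Rabinowitz inequality of high order. Neither is available for our question. We obtain the sign from the position of the sequence instead. Let $W$ be the component of $\{I<\gamma\}$ which contains $0$; following \cite{PSa} we call it the well. By the definition of $\gamma$, we have $I\ge0$ on $W$. We show that this fact makes $W$ bounded, and that it prevents a suitable Palais--Smale sequence near $\partial W$ from splitting into two parts.

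\subsection{Main results}
Let first $\Omega=\R^N$ with $N=2,3$. On the potential we consider the conditions
\begin{itemize}
\item[$(V_0)$] $V\in L^\infty(\R^N)$ and $V_0:=\operatorname{ess\,inf}V>0$.
\item[$(V_1)$] $V$ is $\mathbb Z^N$-periodic.
\item[$(V_2)$] $V(x)\le V_\infty:=\lim_{|y|\to\infty}V(y)$ for a.e.\ $x$.
\end{itemize}
On the nonlinearity we consider the following ones, in which all limits are taken as $t\to+\infty$.
\begin{itemize}
\item[$(f_1)$] $f\in C([0,\infty))$, and for some $\theta>2$ the function $f(t)/t^{\theta-1}$ is positive and nondecreasing on $(0,\infty)$.
\item[$(f_2)$] (Subcritical growth.) If $N=3$, then $f(t)/t^5\to0$. If $N=2$, then $f(t)e^{-\alpha t^2}\to0$ for every $\alpha>0$.
\item[$(f_3)$] (Critical growth.) If $N=3$, then $f(t)/t^5\to1$ and $(F(t)-t^6/6)/t^4\to+\infty$. If $N=2$, there is $\alpha_0>0$ such that $f(t)e^{-\alpha t^2}\to0$ for every $\alpha>\alpha_0$, and
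\[
\frac{F(t)}{f(t)t}\to0,\qquad \liminf\frac{f(t)t}{e^{\alpha_0t^2}}>\frac{\|V\|_\infty}{\alpha_0}.
\]
\end{itemize}
The last two requirements are of the types introduced in \cite{ZZZ} and \cite{dMR}, respectively.

\begin{theorem}\label{T1}
Let $N=2,3$ and $a,b>0$. Assume $(V_0)$, $(f_1)$ and one of $(f_2)$, $(f_3)$.
\begin{itemize}
\item[(i)] There is a weak$^*$ limit $\widetilde V$ of translates of $V$ such that \eqref{eq}, with $\widetilde V$ in place of $V$, has a positive solution of energy $\gamma$.
\item[(ii)] If $(V_1)$ or $(V_2)$ holds, then \eqref{eq} itself has a positive solution of mountain pass type.
\end{itemize}
\end{theorem}

Taking $N=3$ and $f(t)=t^{p-1}$ with $2<p<6$, we get an affirmative answer to the question above.

\begin{remark}
The boundedness of $V$ cannot be omitted. Let $N=3$, $p=3$ and $V=1+|x|^4$. Since $1/V\in L^1$,
\[
\|u\|_3^3\le\|u\|_1^{3/5}\|u\|_6^{12/5}\le\int_{\R^3} Vu^2\dd x+C\|\nabla u\|_2^{24/7}.
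\]
For a solution, $k=\|\nabla u\|_2^2$ thus satisfies $ak+bk^2\le Ck^{12/7}$, and so $u=0$ if $b$ is large. We also note that $(f_1)$ is stronger than what \cite{G,TC} require of $f$, and that we do not claim that our solutions have least energy.
\end{remark}

For $N=4$ the nonlocal term and the critical term have the same degree. On a bounded domain $\Omega\subset\R^4$, consider
\begin{equation}\label{eq4}
-\Big(a+b\int_\Omega|\nabla u|^2\dd x\Big)\Delta u=\lambda u^{p-1}+u^3,\qquad u>0,\quad u\in H^1_0(\Omega),
\end{equation}
where $2<p<4$ and $\lambda>0$. Let $S$ be the best Sobolev constant.

\begin{known}[\cite{N}]
Let $\Omega$ be smooth and strictly star-shaped, and let $\frac1{2S^2}<b<\frac1{S^2}$. Then \eqref{eq4} has a solution if $\lambda$ is small, or $a$ is large, or $b$ is close to $1/S^2$.
\end{known}

Naimen asked whether the restrictions other than $b<1/S^2$ are needed. Partial answers were given by Huang, Liu and Wu \cite{HLW}. We remove all of these restrictions.

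\begin{theorem}\label{T2}
Let $\Omega\subset\R^4$ be any bounded domain, $2<p<4$ and $0<b<1/S^2$. Then \eqref{eq4} has a solution of mountain pass type for all $a>0$ and $\lambda>0$.
\end{theorem}

\begin{remark}
The constant $1/S^2$ is optimal. For a solution, $k=\|\nabla u\|_2^2$ satisfies $ak+(b-S^{-2})k^2\le C\lambda k^{p/2}$. If $b>1/S^2$, which is the range treated in \cite{ZZZ}, this is impossible for small $\lambda$. We do not discuss $b=1/S^2$.
\end{remark}

\begin{remark}
The study of mountain pass points through the components of sublevel sets goes back to Hofer \cite{Ho} and Pucci and Serrin \cite{PS}, and we locate Palais--Smale sequences as Ghoussoub and Preiss \cite{GP} do. Second order information has served as a substitute for the Pohozaev identity in other problems, see \cite{BCJS}. For $N=4$ we use the conformal test functions of Hersch \cite{He}.
\end{remark}

Section \ref{s2} contains the arguments common to both theorems. Theorem \ref{T1} is proved in Section \ref{s3} and Theorem \ref{T2} in Section \ref{s4}.

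\medskip
\noindent{\bf Notations:}
\begin{itemize}
\item[$\bullet$] $H:=H^1_0(\Omega)$, with $\|u\|^2:=\|\nabla u\|_2^2+\|u\|_2^2$. Integrals are over $\Omega$ unless indicated.
\item[$\bullet$] $K(u):=\|\nabla u\|_2^2$, $\Phi(u):=\int F(u)\dd x$ and $u_\pm:=\max\{\pm u,0\}$.
\item[$\bullet$] $2^*:=\frac{2N}{N-2}$ for $N\ge3$, and $2^*:=\infty$ for $N=2$.
\item[$\bullet$] The positive constants $c$, $C$ do not depend on $n$.
\end{itemize}

\section{Some preliminaries}\label{s2}

In this section we work under the assumptions of either theorem. For Theorem \ref{T2} this means $V=0$ and $f(t)=\lambda t^{p-1}+t^3$. This $f$ satisfies $(f_1)$ with $\theta=p$, and we count it among the critical cases. We always set $f=0$ on $(-\infty,0]$. Lowering $\theta$, we may assume $\theta<4$.

By $(f_1)$, $f$ is nondecreasing, $0\le\theta F(t)\le f(t)t$, and $f(t)\le C_Tt^{\theta-1}$ on each interval $[0,T]$. Comparing $f(\tau w)$ with $\tau^{\theta-1}f(w)$ and integrating in $\tau$, we also get
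\begin{equation}\label{conv}
F(yw)\ge F(w)+f(w)w\,\frac{y_+^\theta-1}{\theta}\qquad\text{for all }w,y\in\R .
\end{equation}
By Taylor's formula,
\begin{equation}\label{tay}
\begin{gathered}
\frac{y_+^\theta-1}{\theta}=(y-1)+r_\theta(y)(y-1)^2,\\
r_\theta(y):=(\theta-1)\int_0^1(1-\tau)\big(1+\tau(y-1)\big)_+^{\theta-2}\dd\tau .
\end{gathered}
\end{equation}
The function $r_\theta$ is continuous, nonnegative and nondecreasing, with $r_\theta(0)=1-\frac1\theta>\frac12$ and $r_\theta(1)=\frac{\theta-1}2$.

In the plane we need the Trudinger--Moser inequality.

\begin{lemma}[\cite{R}]\label{TM}
One has $e^{\alpha u^2}-1\in L^1(\R^2)$ for all $\alpha>0$ and $u\in H^1(\R^2)$. For each $\tau>0$, the integral $\int_{\R^2}(e^{4\pi u^2}-1)\dd x$ is bounded on $\{u:K(u)+\tau\|u\|_2^2\le1\}$.
\end{lemma}

It is standard that $I\in C^1(H)$ and that $\Phi(u)=o(\|u\|^2)$ as $u\to0$.

\subsection{Mountain pass structure}
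The class $\Gamma$ is not empty. If $N\le3$, a large multiple $\phi$ of a nonnegative test function satisfies $\Phi(\phi)>\frac12\|V\|_\infty\|\phi\|_2^2$. Then $I(\phi(\cdot/t))\le Ct^{2N-4}-ct^N$ for $t\ge1$. If $N=4$, then $bS^2<1$ gives $\phi\ge0$ with $bK(\phi)^2<\|\phi\|_4^4$, and $I(t\phi)\to-\infty$. Since $I(u)\ge c\|u\|^2$ near $0$, we have $0<\gamma<\infty$.

Let $W$ be the path component of $\{I<\gamma\}$ which contains $0$, and let $Z:=\{I<\gamma\}\setminus W$. Both sets are open.

\begin{lemma}\label{well}
One has $0\le I<\gamma$ on $W$. In particular, if a path starts at $u\in W$ and $I\le I(u)$ along it, then $I>I(u)-\gamma$ along it.
\end{lemma}

\begin{proof}
A path in $W$ from $0$ to a point of negative energy would belong to $\Gamma$, and the maximum of $I$ on it would be less than $\gamma$. The path in the second statement stays in $W$.
\end{proof}

\begin{lemma}\label{PS}
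There is $\{u_n\}\subset H$ such that
\begin{equation}\label{loc}
I(u_n)\to\gamma,\qquad I'(u_n)\to0,\qquad \dist(u_n,W)-\min\{1,\dist(u_n,Z)\}\to0 .
\end{equation}
\end{lemma}

\begin{proof}
The Lipschitz function $\dist(\cdot,W)-\min\{1,\dist(\cdot,Z)\}$ is negative on $W$ and positive on $Z$. Let $\Sigma$ be its zero set. Then $I\ge\gamma$ on $\Sigma$, and by Lemma \ref{well} every path in $\Gamma$ meets $\Sigma$.

If the assertion fails, there is $\delta>0$ such that $\|I'(u)\|\ge\delta$ whenever $|I(u)-\gamma|\le\delta$ and $\dist(u,\Sigma)\le3\delta$. For small $\eps>0$, the deformation lemma \cite[Lemma 2.3]{W} gives a continuous map $\eta:H\to H$ with $\eta(0)=0$, $I\circ\eta\le I$ and $\|\eta(u)-u\|\le\delta$, such that
\[
I(u)\le\gamma+\eps,\quad\dist(u,\Sigma)\le\delta\quad\Longrightarrow\quad I(\eta(u))\le\gamma-\eps .
\]
Take $h\in\Gamma$ with $\max I\circ h\le\gamma+\eps$. Then $\eta\circ h\in\Gamma$, so $\eta(h(t))\in\Sigma$ for some $t$. The implication applies to $h(t)$ and contradicts $I\ge\gamma$ on $\Sigma$.
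\end{proof}

If $W$ is bounded, so is every sequence which satisfies \eqref{loc}.

\subsection{Brezis--Lieb type results}

\begin{lemma}\label{small}
Let $\{u_n\}$ and $\{v_n\}$ be bounded in $H$, with $v_n\to0$ in $L^\theta$. Then $\int f(u_n)v_n\dd x\to0$ in each of the following cases:
\begin{itemize}
\item[(a)] $(f_2)$ holds;
\item[(b)] $N\ge3$ and $v_n\to0$ in $L^{2^*}$;
\item[(c)] $N=2$, $(f_3)$ holds, and $\limsup K(u_n-u)<4\pi/\alpha_0$ for some $u\in H$.
\end{itemize}
\end{lemma}

\begin{proof}
If $N\ge3$, apply H\"older's inequality to $f(t)\le C_\eps|t|^{\theta-1}+\eps|t|^{2^*-1}$. This bound holds for every $\eps>0$ in case (a) and for some $\eps$ in case (b).

If $N=2$, we argue as in \cite[Section 2.3]{ZZZ}, putting $\alpha_0=0$ and $u=0$ in case (a). We use $u_n^2\le(1+\delta)(u_n-u)^2+C_\delta u^2$, Young's inequality, and Lemma \ref{TM} with small $\tau$. They show that $e^{\alpha u_n^2}-1$ is bounded in $L^q$ for some $\alpha>\alpha_0$ and $q\in(1,2)$. Now $f(t)\le C(|t|^{\theta-1}+e^{\alpha t^2}-1)$, and $v_n\to0$ in $L^{q/(q-1)}$ by interpolation.
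\end{proof}

From here to the end of Lemma \ref{comp} we consider a bounded sequence which satisfies \eqref{loc}, and points $y_n\in\R^N$, with $y_n=0$ if $N=4$, such that
\begin{equation}\label{sit}
u_n(\cdot+y_n)\rightharpoonup u\ne0\ \text{ in }H,\qquad V_n:=V(\cdot+y_n)\overset{*}{\rightharpoonup}\widetilde V\ \text{ in }L^\infty .
\end{equation}
We write $u_n$ again for $u_n(\cdot+y_n)$. We denote by $I_n$, $W_n$, $Z_n$ the functional and the sets associated with $V_n$; the value $\gamma$ does not change. We pass to subsequences freely, so that $u_n\to u$ a.e.\ and all limits below exist.

Let $k:=\lim K(u_n)$ and $E:=M(k)$. The functional with frozen coefficient,
\[
J_n(v):=\frac E2K(v)+\frac12\int V_nv^2\dd x-\Phi(v),
\]
satisfies $J_n'(u_n)\to0$ and
\begin{equation}\label{IJ}
I_n(v)=J_n(v)-\frac b4k^2+\frac b4\big(K(v)-k\big)^2 .
\end{equation}
In particular $\int f(u_n)u_n\dd x$ is bounded. For $\phi\in H$ and $\eps>0$ we have
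\[
f(u_n)|\phi|\le\eps f(u_n)u_n+f(|\phi|/\eps)|\phi|,
\]
and the last term is integrable. Vitali's theorem gives
\begin{equation}\label{vit}
f(u_n)\phi\to f(u)\phi\quad\text{in }L^1 .
\end{equation}
Moreover $\int V_n\phi\,(u_n-u)\dd x\to0$, because $|u_n-u|\rightharpoonup0$ in $L^2$. Hence
\begin{equation}\label{lim}
-E\Delta u+\widetilde Vu=f(u).
\end{equation}
Testing with $u_-$ and using the strong maximum principle, we find $u>0$ in $\Omega$. Set
\begin{align*}
k_1&:=K(u),&\nu_1&:=\int f(u)u\dd x,&m_1&:=\lim J_n(u),\\
k_2&:=k-k_1,&\nu_2&:=\lim\int f(u_n)u_n\dd x-\nu_1,&m_2&:=\lim J_n(u_n)-m_1 .
\end{align*}
From \eqref{IJ}, \eqref{lim} and $J_n'(u_n)u_n\to0$ we get
\begin{equation}\label{shares}
\begin{gathered}
\gamma=m_1+m_2-\frac b4k^2,\qquad m_2=\frac{\nu_2}2-\lim\big(\Phi(u_n)-\Phi(u)\big),\\
\nu_2=Ek_2+\lim\int V_n(u_n-u)^2\dd x .
\end{gathered}
\end{equation}

The first estimate concerns the rays through the two parts of $u_n$. Let $\omega(t):=\frac{t^\theta-1}\theta-\frac{t^2-1}2$. Then $\omega(1)=0$, and $\omega(t)>0$ for all other $t\ge0$.

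\begin{lemma}\label{rays}
Let $\|w_n-u_n\|\to0$. Then, uniformly for $t$ in bounded subsets of $[0,\infty)$,
\[
J_n(tu)\le m_1-\nu_1\omega(t)+o(1),\qquad J_n(t(w_n-u))\le m_2-\nu_2\omega(t)+o(1).
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{conv} and $\nu_1=Ek_1+\int\widetilde Vu^2\dd x$.

On $A_n:=\{u_n>2u\}$ apply \eqref{conv} with $w=u_n$ and $y=t(w_n-u)/u_n$. Since $y_+^\theta\ge t^\theta-\theta t^{\theta-1}|y-t|$, we obtain
\[
F(t(w_n-u))\ge F(u_n)+\frac{t^\theta-1}\theta f(u_n)u_n-t^\theta f(u_n)\big(u+|w_n-u_n|\big)\quad\text{on }A_n .
\]
The indicator of $A_n$ tends to $0$ a.e., so $\int_{A_n}f(u_n)u\dd x\to0$ by \eqref{vit}. Testing $J_n'(u_n)$ with $|w_n-u_n|$ gives $\int f(u_n)|w_n-u_n|\dd x\to0$. By dominated convergence, the integrals of $F(u_n)$ and $f(u_n)u_n$ over $\Omega\setminus A_n$ tend to $\Phi(u)$ and $\nu_1$. As $F\ge0$, it follows that
\[
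\Phi(t(w_n-u))\ge\Phi(u_n)-\Phi(u)+\frac{t^\theta-1}\theta\nu_2+o(1).
\]
The quadratic part of $J_n(t(w_n-u))$ tends to $t^2\nu_2/2$, and \eqref{shares} gives the result.
\end{proof}

Suppose now that $k_2>0$. We move Dirichlet energy from one part to the other while keeping the total fixed in the limit. For $\sigma\in[-k_1,k_2]$ and $w\in H$, define
\[
s=s(\sigma):=\sqrt{1+\sigma/k_1},\qquad t=t(\sigma):=\sqrt{1-\sigma/k_2},\qquad T_\sigma w:=su+t(w-u).
\]
Thus $T_0w=w$. It is essential that the next inequality has no additive error term.

\begin{lemma}\label{exch}
Let $k_2>0$, $\|w_n-u_n\|\to0$ and $w_n\to u$ a.e. There are $c>0$ and $\ell_n\in\R$ such that, for large $n$,
\[
I_n(T_\sigma w_n)\le I_n(w_n)+\ell_n\sigma-c\sigma^2\qquad\text{for all }\sigma\in[-k_1,k_2].
\]
\end{lemma}

\begin{proof}
Write $s-1=P\sigma$ and $t-1=Q\sigma$. The functions $P=\frac1{k_1(s+1)}$ and $Q=-\frac1{k_2(t+1)}$ are continuous and do not vanish on $[-k_1,k_2]$.

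Let $v_n:=w_n-u$, and let $q$ be either of the forms $\int\nabla\phi\cdot\nabla\psi\dd x$ and $\int V_n\phi\psi\dd x$. Then
\[
q(T_\sigma w_n,T_\sigma w_n)=q(w_n,w_n)+\sigma\Big(\frac{q(u,w_n)}{k_1}-\frac{q(v_n,w_n)}{k_2}\Big)-(s-t)^2q(u,v_n).
\]
For both forms $q(u,v_n)\to0$. For the first one, the coefficient of $\sigma$ also tends to $0$. Hence, uniformly in $\sigma$ and for some $\ell_n'\in\R$,
\begin{equation}\label{quad}
(I_n+\Phi)(T_\sigma w_n)=(I_n+\Phi)(w_n)+\ell_n'\sigma+o(1)\sigma^2 .
\end{equation}

On $\{w_n>0\}$ put $\zeta:=u/w_n$. There $T_\sigma w_n=yw_n$ with $y=s\zeta+t(1-\zeta)$. We use \eqref{tay}, the identity $s-1=\frac{s^2-1}2-\frac{(s-1)^2}2$, and the same identity for $t$. They give
\[
\frac{y_+^\theta-1}\theta=\frac\sigma2\Big(\frac\zeta{k_1}-\frac{1-\zeta}{k_2}\Big)+\sigma^2g(\sigma,\zeta),
\]
where
\[
g(\sigma,\zeta):=r_\theta(y)\big(P\zeta+Q(1-\zeta)\big)^2-\tfrac12\big(P^2\zeta+Q^2(1-\zeta)\big).
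\]
The function $g$ is continuous and $g\ge-C(1+\zeta)$. It is positive for $\zeta\in\{0,1\}$, because $r_\theta>\frac12$ on $[0,\infty)$. So there is $\eps>0$ such that $g\ge\eps$ whenever $\dist(\zeta,\{0,1\})\le\eps$.

Let $G_n$ be the part of $\{w_n>0\}$ on which $\dist(\zeta,\{0,1\})\le\eps$, and let $D_n$ be the remaining part. Since $w_n\to u>0$ a.e., almost every point lies in $G_n$ for large $n$. On $D_n$ we have $w_n<u/\eps$, and so $(1+\zeta)f(w_n)w_n\le Cf(u/\eps)u\in L^1$. By Fatou's lemma and dominated convergence,
\[
\liminf\int_{G_n}f(w_n)w_n\dd x\ge\nu_1>0,\qquad\int_{D_n}(1+\zeta)f(w_n)w_n\dd x\to0 .
\]
We apply \eqref{conv} on $\{w_n>0\}$, and $F(T_\sigma w_n)\ge0=F(w_n)$ elsewhere. For large $n$ this yields
\[
\Phi(T_\sigma w_n)\ge\Phi(w_n)+\frac\sigma2\int f(w_n)\Big(\frac u{k_1}-\frac{v_n}{k_2}\Big)\dd x+\frac{\eps\nu_1}2\sigma^2 .
\]
Subtracting this from \eqref{quad} completes the proof.
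\end{proof}

\subsection{PS-condition}

\begin{lemma}\label{comp}
Let $\{u_n\}$ be bounded and satisfy \eqref{loc} and \eqref{sit}. Then a subsequence of the translated sequence converges to $u$ in $H$. Consequently $u$ is a positive solution of \eqref{eq} with potential $\widetilde V$, and its energy is $\gamma$.
\end{lemma}

\begin{proof}
Suppose that $k_2>0$.

{\bf Step 1.} \emph{$u_n$ is close both to $W_n$ and to $Z_n$.}
Apply Lemma \ref{exch} with $w_n=u_n$. For fixed small $\sigma>0$ and large $n$, one of $T_{\pm\sigma}u_n$ has energy less than $\gamma$, and $\|T_{\pm\sigma}u_n-u_n\|\le C\sigma$. Thus $\dist(u_n,W_n\cup Z_n)\to0$. By \eqref{loc} there are $w_n\in W_n$ and $z_n\in Z_n$ with $\|w_n-u_n\|+\|z_n-u_n\|\to0$. We may assume that both sequences tend to $u$ a.e.

{\bf Step 2.} \emph{The ends of the curve.}
Let $\{\xi_n\}$ be either $\{w_n\}$ or $\{z_n\}$. Put $t_i:=\sqrt{k/k_i}>1$. The curve $\sigma\mapsto T_\sigma\xi_n$ has the ends
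\[
e_1=t_1u,\qquad e_2=t_2(\xi_n-u),
\]
and $K(e_i)\to k$. For $\{i,j\}=\{1,2\}$ and large $n$, the following hold.
\begin{itemize}
\item[(a)] $\xi_n$ is joined to $e_1$ or to $e_2$ inside $\{I_n<\gamma\}$. Indeed, by Lemma \ref{exch} it suffices to follow the half of the curve on which $\ell_n\sigma\le0$.
\item[(b)] If $m_i<\gamma$, then $e_i\in W_n$. Indeed, on the segment from $0$ to $e_i$ we have $K\le2k$. So $I_n\le J_n\le m_i+o(1)$ there, by \eqref{IJ} and Lemma \ref{rays}.
\item[(c)] If $e_i\in W_n$ for infinitely many $n$, then $m_j<\gamma$. Indeed, by Lemmas \ref{well} and \ref{rays}, together with \eqref{IJ} and \eqref{shares},
\[
0\le I_n(e_i)\le m_i-\nu_i\omega(t_i)-\frac b4k^2+o(1)=\gamma-m_j-\nu_i\omega(t_i)+o(1),
\]
and $\nu_i\omega(t_i)>0$.
\end{itemize}

{\bf Step 3.} \emph{The contradiction.}
Take $\xi_n=w_n$. By (a), some $e_i$ lies in $W_n$ for infinitely many $n$. Then $m_j<\gamma$ by (c), hence $e_j\in W_n$ by (b), and hence $m_i<\gamma$ by (c). Now take $\xi_n=z_n$. Since $m_1,m_2<\gamma$, both ends lie in $W_n$ by (b). So $z_n\in W_n$ by (a), which is false.

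Therefore $k_2=0$. By interpolation $u_n\to u$ in $L^\theta$, and $u_n\to u$ in $L^{2^*}$ if $N\ge3$. Lemma \ref{small} and \eqref{vit} give $\nu_2=0$, so $u_n\to u$ in $H$ by \eqref{shares}. Finally $E=M(K(u))$ in \eqref{lim}.
\end{proof}

In the critical cases a level bound is needed to exclude vanishing. Put
\[
\gamma_*:=\frac12\Mh\Big(\frac{4\pi}{\alpha_0}\Big)\ \text{ if }N=2,\qquad
\gamma_*:=\max_{t\ge0}\Big(\frac12\Mh(St^2)-\frac{t^{2^*}}{2^*}\Big)\ \text{ if }N=3,4 .
\]

\begin{lemma}\label{van}
Let $\{u_n\}$ be bounded and satisfy \eqref{loc}. In the critical cases assume that $\gamma<\gamma_*$. Then $u_n\not\to0$ in $L^\theta$.
\end{lemma}

\begin{proof}
Suppose that $u_n\to0$ in $L^\theta$. Along a subsequence $K(u_n)\to k$, and
\begin{equation}\label{neh}
M(k)k+\int Vu_n^2\dd x=\int f(u_n)u_n\dd x+o(1).
\end{equation}
The right side cannot tend to $0$, for then $u_n\to0$ in $H$ and $\gamma=0$. By Lemma \ref{small} we are therefore in a critical case, with $k\ge4\pi/\alpha_0$ if $N=2$ and $k>0$ if $N\ge3$.

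If $N=2$, then $F(t)\le\eps f(t)t+C_\eps|t|^\theta$ for every $\eps>0$. As in \cite{ZZZ}, this gives $\Phi(u_n)\to0$. Hence $\gamma\ge\frac12\Mh(k)\ge\gamma_*$, a contradiction.

If $N=3,4$, then $\int f(u_n)u_n\dd x$ and $2^*\Phi(u_n)$ both equal $\|(u_n)_+\|_{2^*}^{2^*}+o(1)$. So \eqref{neh} gives
\[
M(k)k\le(k/S)^{2^*/2},\qquad\gamma\ge\frac12\Mh(k)-\frac1{2^*}M(k)k .
\]
The first inequality means that $k\ge k_*$, where $k_*$ is the unique positive number for which equality holds. The right side of the second is increasing in $k$, since $2^*\ge4$, and it equals $\gamma_*$ at $k_*$. Again $\gamma\ge\gamma_*$.
\end{proof}

\subsection{Unbounded sequences in the well}\label{unb}
Suppose that $u_n\in W$ and $\|u_n\|\to\infty$. We drop the index $n$ and write
\begin{gather*}
K=K(u),\qquad E=M(K),\qquad\|\phi\|_*^2:=EK(\phi)+\int V\phi^2\dd x,\\
\Lambda:=\|u\|_*^2,\qquad\mathrm d\nu:=f(u)u\dd x .
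\end{gather*}
Then $\Lambda\to\infty$. The energy cannot be lowered from $u$ by more than $\gamma$, which is negligible compared with $\Lambda$. The next two lemmas show that $u$ therefore behaves like a local minimizer. Both rest on the identity
\begin{equation}\label{exp}
\begin{split}
I(u+\phi)-I(u)-I'(u)\phi={}&\frac12\|\phi\|_*^2+\frac b4\Big(2\int\nabla u\cdot\nabla\phi\dd x+K(\phi)\Big)^2\\
&-\int\big(F(u+\phi)-F(u)-f(u)\phi\big)\dd x .
\end{split}
\end{equation}

\begin{lemma}\label{first}
One has $|I'(u)\phi|\le C\|\phi\|_*$ for all $\phi\in H$. Moreover,
\[
\|u_-\|_*\le C,\qquad\nu(\Omega)=\Lambda+O(\sqrt\Lambda),\qquad bK^2\le\Lambda\le CK^2\ \text{ for large }n.
\]
\end{lemma}

\begin{proof}
Let $\|\phi\|_*=1$. Then $K(\phi)\le1/a$ and $K\cdot K(\phi)\le1/b$. As $F$ is convex, \eqref{exp} gives
\[
I(u+s\phi)\le I(u)+sI'(u)\phi+C_0s^2\qquad\text{for }0\le s\le1,
\]
with $C_0=C_0(a,b)$. If $I'(u)\phi\le-C_0-\gamma$, then $I(u+s\phi)\le I(u)-\gamma s$ on $[0,1]$, contrary to Lemma \ref{well}. This proves the first claim. The choices $\phi=u_-$ and $\phi=u$ give the next two. Finally $\Lambda\ge EK\ge bK^2$, and
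\[
\gamma>I(u)=\frac\Lambda2-\frac b4K^2-\Phi(u)\ge\Big(\frac12-\frac1\theta\Big)\Lambda-\frac b4K^2-C\sqrt\Lambda .\qedhere
\]
\end{proof}

Let $\psi=\psi_n$ be Lipschitz functions such that
\begin{equation}\label{psi}
|\psi|\le1,\qquad E\int u^2|\nabla\psi|^2\dd x=O(\Lambda).
\end{equation}
Then $\|\psi u\|_*^2$ and $\|\psi^2u\|_*^2$ are $O(\Lambda)$, and $K(\psi u)=O(K)$. Lemma \ref{first} with $\phi=\psi^2u$ gives
\begin{equation}\label{ims}
\|\psi u\|_*^2=\int\psi^2\dd\nu+E\int u^2|\nabla\psi|^2\dd x+o(\Lambda).
\end{equation}

\begin{lemma}\label{second}
Put $\vartheta:=\theta$ if $N\le3$ and $\vartheta:=4$ if $N=4$. If \eqref{psi} holds and $\int\nabla u\cdot\nabla(\psi u)\dd x=o(K)$, then
\[
(\vartheta-2)\int\psi^2\dd\nu\le E\int u^2|\nabla\psi|^2\dd x+o(\Lambda).
\]
\end{lemma}

\begin{proof}
Take $\phi=s\psi u$ with $|s|\le1$ in \eqref{exp}. The second term on the right is at most $(o(1)+Cs^2)s^2\Lambda$. By \eqref{conv} and \eqref{tay}, the last integral is at least
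\[
r_\vartheta(1-|s|)\,s^2\Big(\int\psi^2\dd\nu+o(\Lambda)\Big).
\]
For $N=4$ we have applied \eqref{conv} to the cubic term only. The other term of $F$ is convex, and its contribution to $\nu$ is $O(K^{p/2})=o(\Lambda)$. Since $r_\vartheta(1)=\frac{\vartheta-1}2$, we deduce from \eqref{ims} that
\begin{align*}
I(u+s\psi u)\le{}&I(u)+sI'(u)(\psi u)\\
&+\frac{s^2}2\Big(E\int u^2|\nabla\psi|^2\dd x-(\vartheta-2)\int\psi^2\dd\nu+(o(1)+\delta(s))\Lambda\Big),
\end{align*}
where $\delta(s)$ does not depend on $n$ and tends to $0$ with $s$.

If the lemma fails, there are thus $\eps,s_0>0$ such that, along a subsequence, the last line is at most $-\eps\Lambda s^2$ for $|s|\le s_0$. We move in the direction in which $sI'(u)(\psi u)\le0$. Once $\eps\Lambda s_0^2\ge\gamma$, this contradicts Lemma \ref{well}.
\end{proof}

\section{The case $N=2,3$}\label{s3}

\subsection{Estimation of the mountain pass value}

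\begin{lemma}\label{lev2}
If $N=2$ and $(f_3)$ holds, then $\gamma<\gamma_*$.
\end{lemma}

\begin{proof}
Following \cite{ZZZ}, we estimate $I$ directly on dilated Moser functions, keeping both the central disc and the adjacent annulus. Let
\[
\phi_\ell(x):=\Big(\frac2{\alpha_0\ell}\Big)^{1/2}\min\Big\{\ell,\Big(\log\frac1{|x|}\Big)_+\Big\}.
\]
Then $K(\phi_\ell)=4\pi/\alpha_0$, $\|\phi_\ell\|_2^2\le\pi/(\alpha_0\ell)$ and $\alpha_0\phi_\ell^2\le2\ell$. By $(f_3)$ there is $\beta>\|V\|_\infty/\alpha_0$ such that $F(t)\ge\beta e^{\alpha_0t^2}/(2\alpha_0t^2)$ for large $t$. We integrate over $\{|x|\le e^{-\ell/2}\}$ and use $2\tau^2/\ell-2\tau\ge-2(\ell-\tau)$. For large $\ell$ we get
\[
\Phi(\phi_\ell)\ge\frac\beta{4\ell}\Big(\pi+2\pi\int_{\ell/2}^\ell e^{2\tau^2/\ell-2\tau}\dd\tau\Big)\ge\frac{\pi\beta}{4\ell}(2-e^{-\ell})>\frac{\|V\|_\infty}2\|\phi_\ell\|_2^2 .
\]
Fix such an $\ell$. Multiplying $\phi_\ell$ by a constant slightly less than $1$, we obtain $\phi$ with $K(\phi)<4\pi/\alpha_0$ and $\Phi(\phi)>\frac12\|V\|_\infty\|\phi\|_2^2$. For $0\le s\le1$ and $t>0$,
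\[
I(s\phi(\cdot/t))\le\tfrac12\Mh(K(\phi))+Ct^2,\qquad I(\phi(\cdot/t))\le\tfrac12\Mh(K(\phi))-ct^2 .
\]
Follow the segment from $0$ to $\phi(\cdot/t_0)$ with $t_0$ small, and then increase $t$. This path reaches negative energy and stays below $\gamma_*$.
\end{proof}

For $N=3,4$ we use the truncated Aubin--Talenti functions $v_\eps\ge0$ of Brezis and Nirenberg \cite{BN}, concentrating at scale $\eps$. They belong to $H$ and satisfy
\begin{equation}\label{BN}
\|v_\eps\|_{2^*}=1,\qquad K(v_\eps)=S+O(\eps^{N-2}),\qquad v_\eps\ge c\eps^{-\frac{N-2}2}\ \text{ on a ball }B_\eps
\end{equation}
of radius $\eps$. If $N=3$, then also $\|v_\eps\|_2^2=O(\eps)$.

\begin{lemma}\label{lev3}
If $N=3$ and $(f_3)$ holds, then $\gamma<\gamma_*$.
\end{lemma}

\begin{proof}
Let $F_0(t):=F(t)-t^{2^*}/2^*$, so that $F_0(t)\ge-Ct^2$ for $t\ge0$. Choose $t_0>0$ such that $I(tv_\eps)\le\gamma_*/2$ for $t\le t_0$ and small $\eps$. Choose $t_1>t_0$ such that $\frac12\Mh(St_1^2)<t_1^{2^*}/2^*$. For $t\in[t_0,t_1]$,
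\begin{equation}\label{bub}
I(tv_\eps)\le\frac12\Mh(St^2)-\frac{t^{2^*}}{2^*}+C\eps^{N-2}-\int_{B_\eps}F_0(tv_\eps)\dd x .
\end{equation}
By $(f_3)$ and \eqref{BN}, the last integral divided by $\eps^{N-2}$ tends to $+\infty$, uniformly on $[t_0,t_1]$. So for small $\eps$ the segment from $0$ to $t_1v_\eps$ belongs to $\Gamma$ and stays below $\gamma_*$.
\end{proof}

\subsection{Boundedness of the well}

\begin{lemma}\label{bdd}
Under the assumptions of Theorem \ref{T1}, $W$ is bounded.
\end{lemma}

\begin{proof}
Otherwise take $u=u_n$ as in Subsection \ref{unb}. Fix $L\ge1$ and put $R:=L\sqrt E$. Below, the constants $C$ do not depend on $L$, and $o(\cdot)$ refers to $n\to\infty$ with $L$ fixed.

{\bf Step 1.} \emph{Most of the energy lies in one ball of radius $4R$.}
For $1\le i\le N$ and $\tau\in\R$, let
\[
\psi(x):=\max\{-1,\min\{1,(x_i-\tau)/R\}\}.
\]
Then $E\int u^2|\nabla\psi|^2\dd x\le\Lambda/(V_0L^2)$. The integral $\int\nabla u\cdot\nabla(\psi u)\dd x$ is continuous in $\tau$ and tends to $\mp K$ as $\tau\to\pm\infty$. So it vanishes at some $\tau=z_i$, and Lemma \ref{second} gives
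\[
\nu(\{|x_i-z_i|\ge R\})\le(CL^{-2}+o(1))\Lambda .
\]
Let $B_\rho$ be the ball of radius $\rho$ centered at $z=(z_1,\dots,z_N)$. Summing over $i$, we get the same bound for $\nu(\R^N\setminus B_{2R})$.

Now use \eqref{ims} with a function $\psi$ which is $0$ on $B_{2R}$, is $1$ outside $B_{4R}$, and satisfies $0\le\psi\le1$ and $|\nabla\psi|\le1/R$. Since $\theta F(u)\le f(u)u$, we obtain
\begin{equation}\label{out}
\int_{\R^N\setminus B_{4R}}\big(E|\nabla u|^2+F(u)\big)\dd x\le(CL^{-2}+o(1))\Lambda .
\end{equation}

{\bf Step 2.} \emph{The mass near this ball is small.}
For every $\eps>0$ we have $u_+^2\le C_\eps+\eps f(u)u$. By Lemma \ref{first}, $\|u_-\|_2\le C$, and $\Lambda$ is comparable to $E^2$. As $N\le3$, it follows that $R^N=o(\Lambda)$. Hence
\begin{equation}\label{mass}
\int_{B_{8R}}u^2\dd x=o(\Lambda).
\end{equation}

{\bf Step 3.} \emph{We dilate $u$ inside the ball.}
Fix a smooth function $\chi$ with $\chi=1$ on $[0,4]$ and $\chi=0$ on $[8,\infty)$. Let $X(x):=\chi(|x-z|/R)(x-z)$. Then $|X|\le CR$ and $|DX|\le C$. There is $s_0>0$, independent of $n$ and $L$, such that for $0\le s\le s_0$ the map $\Xi_s:=\mathrm{id}+sX$ is a diffeomorphism with $|D\Xi_s-\mathrm{Id}|\le\frac12$. It is the identity outside $B_{8R}$.

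The path $u_s:=u\circ\Xi_s^{-1}$ is continuous in $H$. By a change of variables,
\begin{align*}
K(u_s)&=K+s\int\big(|\nabla u|^2\operatorname{div}X-2\,\nabla u\cdot DX\,\nabla u\big)\dd x+O(s^2K),\\
\Phi(u_s)&=\Phi(u)+s\int F(u)\operatorname{div}X\dd x+O(s^2\Lambda).
\end{align*}
The potential term is estimated without differentiating $V$. Indeed,
\[
\|u_s-u\|_2\le CsR\sqrt K\le CLs\sqrt\Lambda ,
\]
and so \eqref{mass} gives
\[
\Big|\int V(u_s^2-u^2)\dd x\Big|\le C\|u_s-u\|_2\,\|u\|_{L^2(B_{8R})}=s\,o(\Lambda).
\]
Since $DX=\mathrm{Id}$ on $B_{4R}$, these estimates and \eqref{out} yield
\[
I(u_s)\le I(u)+s\Big(\frac{N-2}2EK-N\Phi(u)+(CL^{-2}+o(1))\Lambda\Big)+Cs^2\Lambda .
\]
Here $EK\le\Lambda$. Moreover $\Phi(u)\ge\frac14\Lambda-\gamma$, because $I(u)<\gamma$ and $\Mh(K)\ge\frac12EK$. So the bracket is at most
\[
\Big(\frac{N-4}4+CL^{-2}+o(1)\Big)\Lambda .
\]
Fix $L$ so large that this is at most $-\Lambda/8$ for large $n$. Then $I(u_s)\le I(u)-s\Lambda/16$ on an interval $[0,s_1]$ with $s_1>0$ independent of $n$. As $\Lambda\to\infty$, this contradicts Lemma \ref{well}.
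\end{proof}

\subsection{Proof of Theorem \ref{T1}}
(i) Let $\{u_n\}$ be given by Lemma \ref{PS}. It is bounded by Lemma \ref{bdd}. By Lemmas \ref{van}, \ref{lev2} and \ref{lev3}, it does not tend to $0$ in $L^\theta$. By Lions' lemma \cite{L}, a bounded sequence with $\sup_y\int_{|x-y|<1}u_n^2\dd x\to0$ does tend to $0$ in $L^\theta$. Hence \eqref{sit} holds along a subsequence for some $y_n\in\mathbb Z^N$, and Lemma \ref{comp} gives the required solution $u$.

(ii) Under $(V_1)$ we have $\widetilde V=V$, and the proof is complete. This includes constant potentials, so assume $(V_2)$ with $V<V_\infty$ on a set of positive measure. If $\{y_n\}$ has a constant subsequence, a translate of $u$ is the required solution. It remains to exclude $|y_n|\to\infty$.

In that case $\widetilde V=V_\infty$. So $u$ is a critical point of the functional $I_\infty$ with constant potential $V_\infty$, and $I_\infty(u)=\gamma$. Put $k=K(u)$ and $G(v):=\Phi(v)-\frac12V_\infty\|v\|_2^2$. By elliptic regularity $u$ is locally bounded, and the Pohozaev identity \cite{BL} for the autonomous equation reads
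\[
\frac{N-2}2M(k)k=NG(u).
\]
As in \cite{JT}, we construct a path from $0$ to $\{I_\infty<0\}$ on which $I_\infty\le\gamma$.

If $N=3$, take $t\mapsto u(\cdot/t)$. The derivative of $I_\infty$ along this path is $\frac k2(a+bkt-M(k)t^2)$. So $I_\infty$ attains its maximum at $t=1$ and tends to $-\infty$.

If $N=2$, then $G(u)=0$, $\gamma=\frac12\Mh(k)$ and
\[
I_\infty(su(\cdot/t))=\tfrac12\Mh(s^2k)-t^2G(su).
\]
For $0\le s\le1$ this is at most $\gamma-(\frac{ak}2-Ct^2)(1-s)$. For $1\le s\le2$ it is at most $\gamma+(C-ct^2)(s-1)$, because $G(su)\ge(s^\theta-s^2)\Phi(u)$. We first let $s$ run from $0$ to $1$ with $t$ small. We then increase $t$ to a large value with $s=1$, and finally let $s$ run from $1$ to $2$.

Apart from its starting point, each of these paths consists of positive functions, on which $I<I_\infty\le\gamma$. So the path lies in $W$ and reaches negative energy. This contradicts Lemma \ref{well}. \hfill$\square$

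\section{The case $N=4$}\label{s4}

\subsection{Estimation of the mountain pass value}
Here $\gamma_*=\frac{a^2S^2}{4(1-bS^2)}$.

\begin{lemma}\label{lev4}
Under the assumptions of Theorem \ref{T2}, $\gamma<\gamma_*$.
\end{lemma}

\begin{proof}
Choose $t_0$ and $t_1$ as in Lemma \ref{lev3}, which is possible since $bS^2<1$. Then \eqref{bub} holds with $F_0(t)=\lambda t^p/p\ge0$. The integral in \eqref{bub} is at least $c\eps^{4-p}$. As $p>2$, it exceeds $C\eps^2$ for small $\eps$, and we conclude as before.
\end{proof}

\subsection{Boundedness of the well}
The dilation in Lemma \ref{bdd} gains nothing when $N=4$. We use conformal test functions instead. Let $\Pi:\R^4\to\mathbb S^4\subset\R^5$ be the inverse stereographic projection.

\begin{lemma}[\cite{He,LYau}]\label{hersch}
For every nonzero finite measure $\nu\ge0$ on $\R^4$ without atoms, there are $z\in\R^4$ and $\rho>0$ such that $\int\Pi((x-z)/\rho)\dd\nu(x)=0$.
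\end{lemma}

The components $\psi^1,\dots,\psi^5$ of $\Pi((x-z)/\rho)$ satisfy
\begin{equation}\label{conf}
\sum_{i=1}^5(\psi^i)^2=1,\qquad\Big\|\sum_{i=1}^5|\nabla\psi^i|^2\Big\|_{L^2(\R^4)}=4|\mathbb S^4|^{1/2}=2S .
\end{equation}
Indeed, $\sum_i|\nabla\psi^i|^2=4\big(\frac{2\rho}{\rho^2+|x-z|^2}\big)^2$, and $S=\frac{N(N-2)}4|\mathbb S^N|^{2/N}$.

\begin{lemma}\label{bdd4}
Under the assumptions of Theorem \ref{T2}, $W$ is bounded.
\end{lemma}

\begin{proof}
Otherwise take $u=u_n$ and $\nu$ as in Subsection \ref{unb}. Since $V=0$, we have $\Lambda=EK$ and $E=(b+o(1))K$. By Lemma \ref{first} and $\|u\|_p^p=o(K^2)$,
\begin{equation}\label{asy}
\nu(\Omega)=(b+o(1))K^2,\qquad\|u\|_4^4=(b+o(1))K^2 .
\end{equation}
Choose $\psi^1,\dots,\psi^5$ by Lemma \ref{hersch}. By \eqref{conf} and the inequalities of H\"older and Sobolev,
\[
\sum_{i=1}^5\int u^2|\nabla\psi^i|^2\dd x\le2S\|u\|_4^2\le2K .
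\]
So each $\psi^i$ satisfies \eqref{psi}. By Lemma \ref{first} and $\int\psi^i\dd\nu=0$,
\[
E\int\nabla u\cdot\nabla(\psi^iu)\dd x=I'(u)(\psi^iu)=O(\sqrt\Lambda)=O(K).
\]
Thus Lemma \ref{second} applies to each $\psi^i$, with $\vartheta=4$. Adding the five inequalities, we get
\[
2\nu(\Omega)\le2SE\|u\|_4^2+o(K^2).
\]
Divide by $K^2$ and use \eqref{asy}. The result is $b\le Sb^{3/2}$, which contradicts $bS^2<1$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
The sequence of Lemma \ref{PS} is bounded by Lemma \ref{bdd4}. By Lemmas \ref{van} and \ref{lev4}, it does not tend to $0$ in $L^p(\Omega)$. The embedding $H\hookrightarrow L^p(\Omega)$ is compact, so a subsequence has a nonzero weak limit $u$. By Lemma \ref{comp}, $u$ solves \eqref{eq4} and $I(u)=\gamma$. \hfill$\square$

\end{document}
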